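\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\title{HOW MUCH CP VIOLATION CAN\\ DOUBLE BETA DECAY ESTABLISH?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I determine what neutrinoless double beta decay can prove about the Majorana
phases, with no approximation on the mass spectrum. I obtain in closed form the
smallest CP violation compatible with a given rate, and a necessary and
sufficient condition on the nuclear and mass uncertainties for CP conservation
to be excludable. If the sum $\Sigma$ of the masses is measured with error
$\sigma$, the median significance of any analysis is at most $D/\sigma$, where
$D$ is a calculable function of $\Sigma$. For a massless lightest neutrino,
$D$ is 252~meV in the inverted hierarchy but 1.8~meV in the normal one. In the
normal hierarchy $D\le4.1$~meV for $\Sigma\le64$~meV, and $D<29$~meV for
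$\Sigma\le120$~meV. The bound holds even with unlimited exposure and exact
nuclear matrix elements. In a shorter second part, I show that the
Kobayashi-Maskawa phase sets a floor to CP violation in neutrino-antineutrino
transitions which no choice of the Majorana phases can remove.
\end{abstract}

\section{Introduction}

Whether the leptons respect CP is still an open question. For Majorana
neutrinos the question has two parts. One concerns the Kobayashi-Maskawa (KM)
phase $\delta$, which is accessible in oscillations. The other concerns the two
Majorana phases, for which the only practical probe is neutrinoless (0$\nu$)
double beta decay. Its rate is CP even, so CP violation has to be inferred from
a rate that no CP conserving theory reproduces.

Minakata \cite{Minakata} estimated the size of the effect with the lightest
mass neglected. He found the ratio of the phase dependent to the phase
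independent part of the rate to be $0.72\,(s_{13}^2/0.025)$ in the normal and
$0.79$ in the inverted hierarchy. He concluded that the phase should be visible
in either case, given accurate experiments and nuclear matrix elements.

Much else is known. The rates which require CP violation were identified in
\cite{BPP}, and the need for independent information on the mass scale was
stressed in \cite{PPW}. Barger {\it et al.} \cite{Barger} argued that detection
is impossible, assuming particular experimental and nuclear errors. Pascoli,
Petcov and Rodejohann \cite{PPR}, whose work is the closest to the present one,
derived necessary conditions for detection. They kept two of the three terms of
the amplitude, treated the inverted and the degenerate spectra, and set the
normal hierarchy aside. Numerical studies for chosen errors are in
\cite{PPS,MNQ}, geometrical descriptions in \cite{XZgeo,GL}, and an up-to-date
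map of the CP violating regions in \cite{PP}.

The case left out in \cite{PPR} is now the favored one. Oscillation data prefer
the normal hierarchy \cite{NuFit}. Cosmology gives
$\Sigma\equiv m_1+m_2+m_3<64$~meV at 95\% CL in the $\Lambda$CDM model
\cite{DESI}, although the limit relaxes to about 130~meV with evolving dark
energy \cite{DESI26}. For such masses all three terms of the amplitude can be
comparable.

In the following I solve the problem for an arbitrary spectrum. To my knowledge
the sharp bound (\ref{chimin}) on the phases, the exact criterion
(\ref{xistar}), and the limit (\ref{Dsol}), (\ref{power}) on the significance
are new. The last, unlike the no-go argument of \cite{Barger}, cannot be evaded
by progress in double beta decay experiments or in nuclear theory. I then turn
to the KM phase.

\section{Establishing CP violation due to the Majorana phases}

As in \cite{Minakata}, I assume that light neutrino exchange drives the decay
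and that the hierarchy is known from oscillations.

\subsection{The observable and its CP conserving values}

With $U$ the lepton mixing matrix, the observable is
\begin{equation}
x\equiv\langle m\rangle_{\beta\beta}=\Big|\sum_i z_i\Big|,\qquad
z_i=m_iU_{ei}^2,\qquad t_i\equiv|z_i|=r_im_i,\qquad r_i\equiv|U_{ei}|^2 .
\end{equation}
It depends on the phases only through the invariants
$\alpha_{ij}=\arg(z_iz_j^*)$ \cite{Dery}. In this section ``CP conserving''
means that each $\alpha_{ij}$ is $0$ or $\pi$, terms with $t_i=0$ being ignored.

Let $a\ge b\ge c$ be the three $t_i$ in decreasing order. As the phases vary,
$x$ fills the physical range $[\max(0,a-b-c),\,a+b+c]$. Its CP conserving
values are, in increasing order,
\begin{equation}
v_1=|a-b-c|,\quad v_2=a-b+c,\quad v_3=a+b-c,\quad v_4=a+b+c .
\label{v}
\end{equation}

All numbers below come from substituting into the formulas the rounded best fit
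values \cite{NuFit}
\begin{equation}
s_{12}^2=0.304,\qquad s_{13}^2=0.0224,\qquad
\Delta m^2_{21}=74.5~{\rm meV}^2,
\label{input}
\end{equation}
with $\Delta m^2_{31}=2514~{\rm meV}^2$ for the normal and
$\Delta m^2_{32}=-2526~{\rm meV}^2$ for the inverted hierarchy. Then
$(r_1,r_2,r_3)=(0.6804,\,0.2972,\,0.0224)$. The smallest possible $\Sigma$,
denoted $\Sigma_0$, is 58.77~meV and 99.77~meV, respectively.

It was found in \cite{Minakata} that the definition of the atmospheric
$\Delta m^2$ \cite{NPZ} hardly affects $x$, and it was suggested that this
persists when the lightest mass is kept. It does. Shift the atmospheric
splitting by at most $\Delta m^2_{21}$, at fixed phases and lightest mass, so
that $m_i\to m_i'$. The triangle inequality gives
$|x'-x|\le\Delta m^2_{21}\sum r_i/(m_i+m_i')$, summed over the masses that
move. These all exceed 48~meV. Hence $|x'-x|$ is below 0.02~meV in the normal
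and 0.8~meV in the inverted hierarchy, for all masses and phases.

\subsection{How much CP violation does a given rate imply?}

One rate cannot fix two phases, but it can keep them away from every CP
conserving point. To measure by how much, write
\begin{equation}
z_i=\eta_i\,t_i\,e^{i(\psi+\phi_i)},\qquad \eta_i=\pm1,\qquad
0\le\phi_i\le\chi .
\label{spread}
\end{equation}
I call the smallest $\chi$ for which this is possible the {\em spread}. It is
independent of phase conventions, is less than $\pi$, and vanishes exactly when
CP is conserved. For three terms it satisfies
$\sin\chi=\max_{i<j}|\sin\alpha_{ij}|$. Indeed, the lines along the $z_i$
divide a half turn into three angles, equal to $\pm\alpha_{ij}$ modulo $\pi$.
The spread is $\pi$ minus the largest of them, and the largest angle of a
triangle has the largest sine.

The range of $x$ can be found for any number of terms, so that light sterile
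neutrinos may be included. Fix $0\le\chi<\pi$ and define
$f(p,q)=|p+qe^{i\chi}|$ and $g(p,q)=|p-qe^{i\chi}|$, that is,
\begin{equation}
f^2=(p+q)^2-4pq\sin^2\frac{\chi}{2},\qquad
g^2=(p-q)^2+4pq\sin^2\frac{\chi}{2}.
\label{fg}
\end{equation}
For a set $S$ of states, let $\bar S$ be its complement and
$t_S=\sum_{i\in S}t_i$.

{\em The values of $x$ attainable with spread at most $\chi$ form the union of
the intervals $[L_S,H_S]$ over all $S$ with $t_S\ge t_{\bar S}$, where}
\begin{equation}
H_S=g(t_S,t_{\bar S}),\qquad L_S=\max(0,\rho_S-t_{\bar S}),\qquad
\rho_S=\min_{R\subseteq S}f(t_R,\,t_S-t_R).
\label{LH}
\end{equation}

To prove this, let $S$ be the set with $\eta_i=+1$. An overall sign can be
absorbed in $\psi$, so we may take $t_S\ge t_{\bar S}$. Then $x=|w-w'|$, where
$w$ and $w'$ are the sums of $t_ie^{i\phi_i}$ over $S$ and $\bar S$. Since the
$\phi_i$ range over a cube, $x$ fills a closed interval.

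For its upper end, project $w-w'$ on any direction. The projection is largest
when all $\phi_i$ in $S$ take one common value and all those in $\bar S$
another. Thus the maximum of $x$ is that of $|t_S-t_{\bar S}e^{i\phi}|$ over
$|\phi|\le\chi$, which is $H_S$.

For the lower end, note that every partial sum of the $t_ie^{i\phi_i}$ has its
argument in $[0,\chi]$, because $\chi<\pi$. As a function of one $\phi_i$,
$|w|^2$ is therefore a constant plus a nonnegative multiple of
$\cos(\phi_i-\theta)$ with $\theta\in[0,\chi]$. It is smallest at $\phi_i=0$ or
$\chi$. Moving the $\phi_i$ to the endpoints one at a time shows that the
minimum of $|w|$ is $\rho_S$, so $|w|$ fills $[\rho_S,t_S]$. It follows that
$x\ge|w|-|w'|\ge\rho_S-t_{\bar S}$, and so $x\ge L_S$. Equality holds if we
choose $|w|=\max(\rho_S,t_{\bar S})$ and set $\phi_i=\arg w$ throughout
$\bar S$. This proves (\ref{LH}).

For three neutrinos there are four intervals, and the $k$th contains $v_k$:
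\begin{equation}
\begin{array}{ll}
L_1=\max\{0,\,a-b-c,\,f(b,c)-a\},\qquad & H_1=g(a,b+c),\\
L_2=\max\{0,\,f(a,c)-b\}, & H_2=g(b,a+c),\\
L_3=\max\{0,\,f(a,b)-c\}, & H_3=g(c,a+b),\\
L_4=f(a,b+c), & H_4=v_4 .
\end{array}
\end{equation}
In $L_4$ I used $a(b+c)\ge b(a+c)\ge c(a+b)$. The same inequalities give
$H_1\le H_2\le H_3\le H_4$, since $g^2=(p+q)^2-4pq\cos^2(\chi/2)$. Also
$L_1\le L_2\le L_3\le L_4$, because $f(a,c)\ge a-c$ and changing one argument
of $f$ by $h$ changes $f$ by at most $|h|$.

A value between $v_k$ and $v_{k+1}$ is therefore attainable if and only if
$x\le H_k$ or $x\ge L_{k+1}$. A value below $v_1$ is attainable if and only if
$x\ge L_1$. Solving these conditions with (\ref{fg}), we find that {\em the
smallest spread compatible with a physical $x$ is given by}
$\sin^2(\chi_{\min}/2)=F(x)$, {\em where}
\begin{equation}
F(x)=\begin{cases}
\dfrac{(b+c)^2-(x+a)^2}{4bc}, & x<v_1,\\[3mm]
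\min\left\{\dfrac{x^2-v_1^2}{4a(b+c)},\
\dfrac{(a+c)^2-(x+b)^2}{4ac}\right\}, & v_1\le x\le v_2,\\[3mm]
\min\left\{\dfrac{x^2-v_2^2}{4b(a+c)},\
\dfrac{(a+b)^2-(x+c)^2}{4ab}\right\}, & v_2\le x\le v_3,\\[3mm]
\min\left\{\dfrac{x^2-v_3^2}{4c(a+b)},\
\dfrac{v_4^2-x^2}{4a(b+c)}\right\}, & v_3\le x\le v_4.
\end{cases}
\label{chimin}
\end{equation}
The first line is physical only for $a<b+c$.

For $c=0$ only the third line survives, and it is the inverse of the familiar
one-phase formula used in \cite{Minakata,PPR}. At $x=0$ the result describes
the triangle of \cite{GL}. In general it says more than bounds on individual
phases can. Take the normal hierarchy with $m_1=5$~meV, so that
$(a,b,c)=(3.40,\,2.96,\,1.13)$~meV, and let $x=6.4$~meV. Any one of the three
$\alpha_{ij}$ may then vanish, yet (\ref{chimin}) gives
$\chi_{\min}\simeq63^\circ$.

\subsection{How well must the masses and the matrix elements be known?}
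\label{sec-window}

Suppose that $\Sigma$ is known to lie in a closed bounded interval $W$. Suppose
also that the experimental and nuclear uncertainties together confine $x$ to an
interval $[y,\xi y]$. CP conservation is excluded when this interval misses all
four sets $v_k(W)$.

{\em Whatever the true $\Sigma\in W$, this happens for some phases and some
interval containing the true $x$ if and only if $\xi<\xi_*(W)$. Here
$\xi_*=\infty$ if $a<b+c$ throughout $W$, and otherwise}
\begin{equation}
\xi_*(W)=\max_{k=1,2,3}\ \frac{\min_W v_{k+1}}{\max_W v_k}.
\label{xistar}
\end{equation}

For the proof, note that the sets $v_k(W)$ are intervals whose two ends are
both nondecreasing in $k$. An interval that misses them lies above all four,
between two neighbors, or below all four. The first case is unphysical. The
second can be realized exactly when $\xi$ is less than one of the ratios in
(\ref{xistar}), and any value between $v_k$ and $v_{k+1}$ is physical. In the
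third case the true $x$ is below $v_1$, which requires $a<b+c$ at the true
$\Sigma$. Since $v_1$ cannot then vanish on $W$, we have $a<b+c$ throughout
$W$. Conversely, if this holds, all of $[0,\min_Wv_1)$ is physical and any
$\xi$ fits. This completes the proof.

The same proof covers errors in the oscillation parameters, if $W$ is taken to
be any compact connected set of masses and mixing angles.

Let us apply (\ref{xistar}) to an upper limit, $W=[\Sigma_0,\Sigma_+]$. It is
convenient to use the signed sums
\begin{equation}
\begin{array}{ll}
u_1=t_1-t_2-t_3,\qquad & u_2=t_1-t_2+t_3,\\
u_3=t_1+t_2-t_3, & u_4=t_1+t_2+t_3,
\end{array}
\end{equation}
whose moduli are the $v_k$ in some order. At $\Sigma_0$ we have $c=0$ and
$a>b$, so $v_1=v_2$ and $v_3=v_4$ there. Only the ratio with $k=2$ can exceed
one.

In the inverted hierarchy $v_k=u_k$. The function $u_2$ increases with $m_3$,
since $r_1/m_1>r_2/m_2$. The function $u_3$ is convex in $m_3$. It falls from
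48.63~meV to its minimum, 48.61~meV, at $m_3\simeq1.1$~meV. Hence the relevant
ratio is
\begin{equation}
\frac{\min_Wu_3}{u_2(\Sigma_+)}\simeq\frac{48.6~{\rm meV}}{u_2(\Sigma_+)}
\qquad\mbox{(inverted)}.
\label{xiIH}
\end{equation}
At $\Sigma_+=\Sigma_0$ this is 2.59, essentially the value $1/\cos2\theta_{12}$
of \cite{PPR}. It is 2.43 at 120~meV and 1.68 at 200~meV, and it reaches one at
$\Sigma_+=352$~meV, where $m_3=110$~meV.

In the normal hierarchy every $u_k$ increases with $m_1$, because
$r_1>r_2+r_3$ and $dm_i/dm_1\le1$. The terms $t_1$ and $t_3$ become equal at
\begin{equation}
m_1=r_3\sqrt{\frac{\Delta m^2_{31}}{r_1^2-r_3^2}}=1.65~{\rm meV},\qquad
\Sigma=\Sigma_a\equiv60.61~{\rm meV}.
\end{equation}
Below this point $(a,b,c)=(t_2,t_3,t_1)$, so $v_2=u_3$ rises and $v_3=-u_1$
falls. They meet at $\Sigma_a$. Hence
\begin{equation}
\xi_*=\left.\frac{t_2+t_3-t_1}{t_2-t_3+t_1}\right|_{\Sigma_+}
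\quad\mbox{for }\Sigma_+\le\Sigma_a\qquad\mbox{(normal)},
\label{xiNH}
\end{equation}
and $\xi_*\le1$ for $\Sigma_+\ge\Sigma_a$. An upper limit on $\Sigma$ alone
can never establish CP violation in the normal hierarchy unless it lies within
1.84~meV of the minimum allowed by oscillations.

\subsection{Distance to the nearest CP conserving solution}

Suppose now that $x$ is known exactly, and that $\Sigma$ is measured rather
than bounded. What matters is how far $\Sigma$ has to move for a CP conserving
theory to give the same $x$. For the most favorable phases this distance is
\begin{equation}
D(\Sigma)=\sup_x\ \min\big\{|\Sigma'-\Sigma|:\ v_k(\Sigma')=x
\mbox{ for some }k\big\},
\end{equation}
where $x$ runs over the physical range at $\Sigma$. By the preceding criterion,
$D(\Sigma)\le d$ if and only if $\xi_*\le1$ for
$W=[\max(\Sigma_0,\Sigma-d),\,\Sigma+d]$.

For the massless lightest neutrino considered in \cite{Minakata},
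Eqs.~(\ref{xiIH}) and (\ref{xiNH}) give
\begin{equation}
D(\Sigma_0)=252~{\rm meV}\ \ \mbox{(inverted)},\qquad
D(\Sigma_0)=1.84~{\rm meV}\ \ \mbox{(normal)}.
\label{D0}
\end{equation}
The two hierarchies, in which the phase changes the rate by similar fractions,
differ here by a factor of about 140.

For larger masses in the normal hierarchy the answer is as follows. {\em Choose
any $\Sigma_-\ge\Sigma_a$ and define $\Sigma_+$ by
$u_2(\Sigma_+)=u_3(\Sigma_-)\equiv x_*$. Then}
\begin{equation}
D(\Sigma)=\frac{\Sigma_+-\Sigma_-}{2}\qquad\mbox{at}\qquad
\Sigma=\frac{\Sigma_++\Sigma_-}{2}.
\label{Dsol}
\end{equation}
{\em This gives $D$ for all $\Sigma\ge\Sigma_c=64.7$~meV, where it is
increasing. For $\Sigma\le\Sigma_c$ one has
$D(\Sigma)\le D(\Sigma_c)=4.1$~meV.}

Values are listed in Table~\ref{tabD}, whose first row is $\Sigma_-=\Sigma_a$.
For degenerate masses $D/\Sigma$ tends to $(r_2-r_3)/r_1=0.40$.

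\begin{table}[htb]
\begin{center}
\begin{tabular}{ccc|cc}
\hline
$m_1(\Sigma_-)$ & $m_1(\Sigma_+)$ & $x_*$ & $\Sigma$ & $D(\Sigma)$\\
\hline
1.65 & 7.04 & 2.61 & 64.7 & 4.1\\
5.0 & 12.7 & 5.24 & 72.6 & 7.2\\
10.0 & 23.0 & 9.58 & 88.5 & 14.2\\
13.1 & 29.9 & 12.4 & 100.0 & 19.4\\
18.1 & 41.5 & 17.1 & 120.2 & 28.7\\
40.0 & 93.1 & 37.9 & 218.7 & 73.7\\
\hline
\end{tabular}
\caption{Solutions of (\ref{Dsol}) for the normal hierarchy, in meV. Each row
can be checked by substitution.}
\label{tabD}
\end{center}
\end{table}

The proof needs three inequalities. Put $p=m_1/m_2$ and $q=m_1/m_3$. Both
increase with $m_1$, and $0\le q\le p<1$. With a dot for $d/dm_1$, we have
$\dot u_k=r_1\pm r_2p\pm r_3q$ and $\dot\Sigma=1+p+q$. First,
\begin{equation}
\dot u_3\ge\dot u_2\ge\dot u_1\ge\kappa\,\dot u_2>0,\qquad
\kappa\equiv\frac{r_1-r_2-r_3}{r_1-r_2+r_3}=0.89,
\label{i1}
\end{equation}
because $\dot u_1/\dot u_2$ decreases with both $p$ and $q$. Second, $t_2/t_3$
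increases from 2.28 at $m_1=0$, so
\begin{equation}
\kappa\,(t_2-t_3)>t_3 .
\label{i2}
\end{equation}
Third,
\begin{equation}
\frac{du_3}{d\Sigma}\ge\lambda\equiv\frac{r_1+r_2-r_3}{3}=0.318,
\label{i3}
\end{equation}
because $\dot u_3-\lambda\dot\Sigma$ decreases with $p$ and $q$ (as
$\lambda>r_2$) and vanishes at $p=q=1$. Note also that $u_1<u_2<u_3<u_4$. Since
$u_2$ grows without bound, $\Sigma_+$ exists, is unique, and exceeds
$\Sigma_-$.

{\em Lower bound.} Let $\Sigma_-<\Sigma'<\Sigma_+$. By monotonicity,
$u_1<u_2<x_*<u_3<u_4$ at $\Sigma'$. Moreover,
\begin{equation}
-u_2(\Sigma')<-u_1(\Sigma')<-u_1(\Sigma_-)\le u_3(\Sigma_-)=x_*,
\end{equation}
where the last inequality is $t_1\ge t_3$ at $\Sigma_-$. Thus $x_*$ lies
strictly above two CP conserving values and strictly below the other two. It is
therefore physical at $\Sigma$, and no $\Sigma'$ in $(\Sigma_-,\Sigma_+)$
reproduces it with CP conserved.

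{\em Upper bound.} Between $\Sigma_-$ and $\Sigma_+$ the function $u_2$ grows
by $2(t_2-t_3)$, evaluated at $\Sigma_-$. By (\ref{i1}) and (\ref{i2}), each of
$u_1$ and $u_3$ then grows by more than $2t_3(\Sigma_-)$. Hence
$u_k(\Sigma_+)\ge u_{k+1}(\Sigma_-)$ for $k=1,2,3$. The four ranges of the
$u_k$ join to cover $[u_1(\Sigma_-),u_4(\Sigma_+)]$, which contains every
physical $x$ at $\Sigma$. This proves (\ref{Dsol}).

{\em Monotonicity.} At $\Sigma_+$ we have $m_1>7.03$~meV, so $p>0.63$ and
$q>0.13$. There
\begin{equation}
\frac{du_2}{d\Sigma}<\frac{r_1-0.63\,r_2+r_3}{1.76}<0.30<\lambda .
\end{equation}
With (\ref{i3}) this gives $d\Sigma_+/d\Sigma_->1$. Both $\Sigma$ and $D$ in
(\ref{Dsol}) therefore increase with $\Sigma_-$.

{\em The range $\Sigma\le\Sigma_c$.} Put $d=\Sigma_c-\Sigma_a=D(\Sigma_c)$ and
$W=[\max(\Sigma_0,\Sigma-d),\,\Sigma+d]$. We must show that $\xi_*(W)\le1$. The
window contains $\Sigma_a$, where $v_2=v_3$. If it also contains $\Sigma_0$, we
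are done by Sec.~\ref{sec-window}. Otherwise it has width $2d$ and contains
$[\Sigma_a,\Sigma_0+2d]$, whose upper end is 67.0~meV. It then contains
61.35~meV, where $t_2=t_1+t_3$, so $a<b+c$ fails somewhere in $W$. It also
contains 64.10~meV, where $t_1=t_2$ and so $v_1=v_2$. Finally, by (\ref{i3}),
$u_3$ grows across $W$ by at least $2d\lambda=2.6$~meV. This exceeds
$2t_3=2.25$~meV at the lower end. Since $v_3=u_3$ above $\Sigma_a$, we get
$\max_Wv_3>\min_Wv_4$. All three ratios in (\ref{xistar}) are thus at most one,
and the proof is complete.

\subsection{A limit on the significance of any analysis}

Let the mass scale be measured through a Gaussian estimate of $\Sigma$ with
standard deviation $\sigma$. Allow in addition any amount of oscillation data
and of 0$\nu$ double beta decay data, in any isotopes, independent of that
estimate. Let $\Phi$ be the standard normal distribution function. An $n\sigma$
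test is one that rejects CP conservation with probability at most $\Phi(-n)$ at
every CP conserving point.

{\em For every such test and all true values of the phases,}
\begin{equation}
{\rm Prob}(\mbox{rejection})\le\Phi\!\left(\frac{D(\Sigma)}{\sigma}-n\right).
\label{power}
\end{equation}
{\em In particular, the median significance is at most $D(\Sigma)/\sigma$.}

By the definition of $D$, there is a CP conserving point with the true $x$ and
with $|\Sigma'-\Sigma|\le D$. Give it the true oscillation parameters and
nuclear matrix elements. All data except the estimate of $\Sigma$ then have the
same distribution at the two points. By the Neyman-Pearson lemma \cite{NP}, the
most powerful test between two points is a cut on their likelihood ratio, which
here is a cut on the estimate of $\Sigma$. At size $\Phi(-n)$ its power is
$\Phi(|\Sigma'-\Sigma|/\sigma-n)$, and (\ref{power}) follows.

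In the usual $\Delta\chi^2$ measure of sensitivity the limit is reached. With
$x$ and the oscillation parameters known exactly, and data at their expected
values, the most favorable phases give $\sqrt{\Delta\chi^2}=D/\sigma$.

Cosmological forecasts quote $\sigma\simeq20$~meV or better \cite{forecast}.
Let us take $\sigma=10$~meV and the normal hierarchy. For $\Sigma\le64$~meV the
median significance is at most $0.41$ standard deviations, and the probability
of a $3\sigma$ result is below 0.5\%. A median $3\sigma$ result would require
$\sigma<1.4$~meV.\footnote{Single beta decay would help here only if it could
resolve a change in $m_\beta^2$ smaller than $5\times10^{-5}~{\rm eV}^2$, since
both points have $m_1<7.04$~meV.} The median significance stays below two for
$\Sigma\le100$~meV, and below three for $\Sigma\le120$~meV.

What about the errors in the mixing parameters? The numbers above take
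(\ref{input}) as the true values, and would move somewhat with them. Letting
the parameters float in a fit only enlarges the set of CP conserving points, so
it cannot weaken (\ref{power}). The same is true of nuclear uncertainties. The
limit concerns the exclusion of {\em all} CP conserving points. It does not
prevent one from excluding part of the phase space, which is the question
studied in \cite{MNQ}.

\section{What does the Kobayashi-Maskawa phase guarantee?}

The Majorana phases would produce manifest CP asymmetries in
neutrino-antineutrino transitions \cite{dGKM}. These are suppressed by
$m_i^2/E^2$ and are far out of reach, so the question here is one of principle.
It is known that $\delta$ contributes to them. This can be seen from the
unitarity triangles \cite{AB}, and Xing and Zhou \cite{XZ} computed the effect
for special values of the Majorana phases. How far can other values cancel it?

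In vacuum, the difference
$\Delta P_{\alpha\beta}=P(\nu_\alpha\to\bar\nu_\beta)-P(\bar\nu_\alpha\to\nu_\beta)$
is \cite{XZ}
\begin{equation}
\Delta P_{\alpha\beta}=4C\sum_{i<j}m_im_jV^{ij}_{\alpha\beta}
\sin\frac{\Delta m^2_{ji}L}{2E},\qquad
V^{ij}_{\alpha\beta}={\rm Im}
\big(U_{\alpha i}U_{\beta i}U^*_{\alpha j}U^*_{\beta j}\big).
\label{DP}
\end{equation}
Here $C$ is a kinematical factor, and the sum of
$P(\nu_\alpha\to\bar\nu_\beta)$ over all flavors is $P_{\rm tot}=C\sum_im_i^2$.
Let $J=c_{12}s_{12}c_{23}s_{23}c_{13}^2s_{13}\sin\delta$ be the Jarlskog
invariant. {\em For each pair $i\ne j$,}
\begin{equation}
\sum_{\alpha,\beta}\big(V^{ij}_{\alpha\beta}\big)^2
=6J^2+\Big(\sum_\alpha V^{ij}_{\alpha\alpha}\Big)^2 .
\label{identity}
\end{equation}

To see this, write $U_{\alpha i}U^*_{\alpha j}=X_\alpha+iY_\alpha$ with real
three-vectors $X$ and $Y$. Then
$V_{\alpha\beta}=X_\alpha Y_\beta+Y_\alpha X_\beta$. The left side of
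(\ref{identity}) is $2|X|^2|Y|^2+2(X\cdot Y)^2$, and the last term is
$4(X\cdot Y)^2$. Their difference is $2|X\times Y|^2$. Each component of
$X\times Y$ is the imaginary part of a quartet
$U_{\alpha i}U^*_{\alpha j}U^*_{\beta i}U_{\beta j}$, which equals $\pm J$. This
proves (\ref{identity}).

Now average $\Delta P_{\alpha\beta}^2$ over $L$. The three frequencies in
(\ref{DP}) are distinct, so the cross terms drop out and each $\sin^2$ gives
$1/2$. By (\ref{identity}), for all values of the Majorana phases,
\begin{equation}
A\equiv\frac{\big[\sum_{\alpha,\beta}\langle\Delta P_{\alpha\beta}^2\rangle
\big]^{1/2}}{P_{\rm tot}}
\ \ge\ 4\sqrt3\,|J|\,
\frac{\big[\sum_{i<j}m_i^2m_j^2\big]^{1/2}}{\sum_im_i^2}.
\label{floor}
\end{equation}
The bound is attained when the lightest neutrino is massless. Only one pair
then contributes, and its Majorana phase can be chosen to make
$\sum_\alpha(U_{\alpha i}U^*_{\alpha j})^2$ real, which removes the last term
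of (\ref{identity}).

The square of the mass factor in (\ref{floor}) equals
$\frac13-\frac16\sum_{i<j}(\Delta m^2_{ji})^2/(\sum_im_i^2)^2$, which increases
with the lightest mass. With $J=0.0336\sin\delta$ \cite{NuFit}, we therefore
have $A\ge0.038\,|\sin\delta|$ in the normal and $A\ge0.116\,|\sin\delta|$ in
the inverted hierarchy, at any mass scale.

\section{Concluding remarks}

I have replaced the estimate of the effect of the Majorana phase by exact
statements. Equation (\ref{chimin}) gives the CP violation that a rate implies,
(\ref{xistar}) says when CP conservation can be excluded, and (\ref{Dsol}) with
(\ref{power}) limits the significance.

In the inverted hierarchy the outlook of \cite{Minakata} is confirmed. An upper
limit $\Sigma<120$~meV leaves room for a discovery if $x$ is known to within a
factor of 2.4. In the normal hierarchy with the masses that $\Lambda$CDM
cosmology favors, a shift of $\Sigma$ by at most 4.1~meV imitates any effect of
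the phases. A discovery there requires a measurement of the mass scale at the
level of 1~meV, however well the decay itself is measured and understood.

In either hierarchy, observing 0$\nu$ double beta decay together with
$\sin\delta\neq0$ would guarantee, through (\ref{floor}), a definite amount of
CP violation in lepton number violating transitions.

\end{document}
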